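\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\Q}{\mathcal Q}

\begin{document}

\title{Closed Hypersurfaces of Any Constant Scalar Curvature in $\s^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which constants occur as the scalar curvature of a closed hypersurface of the unit sphere $\s^{n+1}$, $n\ge 3$, and prove that all of them do. For $n\ge4$ and any $R\le(n-1)(n-2)$, we construct an embedded $\s^1\times\s^1\times\s^{n-2}$ of constant scalar curvature $R$. In $\s^4$, we construct embedded $3$-tori for any $R\le-1$, and immersed $3$-spheres for any $R\le2$. In particular, every sphere of dimension at least four contains closed embedded hypersurfaces of constant negative scalar curvature, which are compact counterparts of Okayasu's Euclidean example. We apply these results to show that the Gaussian curvature of surfaces in $\s^3$ is the only higher order mean curvature which omits some constant value on the closed hypersurfaces of a sphere.
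\end{abstract}

\section{Introduction}

Hypersurfaces of constant scalar curvature generalize the surfaces of constant Gaussian curvature, and the first question about them is which constants can occur. For closed surfaces of the unit sphere $\s^3$, the answer is classical and restrictive: the intrinsic curvature is either $0$ or at least $1$. In Euclidean space of any dimension, a closed hypersurface of constant scalar curvature is a round sphere. This was proved by Ros~\cite{ros} for embeddings, and recently by Yau, You and Zhang~\cite{yyz} for immersions. Without compactness the picture changes, for Okayasu~\cite{okayasu} found a complete $O(2)\times O(2)$-invariant hypersurface of $\R^4$ with constant negative scalar curvature.

Closed hypersurfaces of $\s^{n+1}$, $n\ge3$, with constant scalar curvature $R$ have been much studied since the work of Cheng and Yau~\cite{cheng-yau}. The products $\s^1\times\s^{n-1}$ realize every value $R>(n-1)(n-2)$. Leite~\cite{leite} obtained other embedded rotational examples with $(n-1)(n-2)<R<n(n-1)$, and Cheng, Li and Wei~\cite{clw} obtained many with $R>n(n-1)$. Rotational symmetry cannot lead below the threshold $(n-1)(n-2)$ (cf.~\cite{cheng,leite}). To our knowledge, the only closed examples previously known below it are isoparametric. These exist only in certain dimensions, and their scalar curvature is never negative. Moreover, by theorems of de Almeida--Brito~\cite{almeida-brito} and Chang~\cite{chang}, a closed hypersurface of $\s^4$ whose mean and scalar curvatures are both constant is isoparametric. So the problem remained of deciding whether $R$ can be negative and, more generally, of finding its range.

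In this paper, we solve this problem by showing that, for all $n\ge3$, \emph{every real number is the scalar curvature of a closed hypersurface of} $\s^{n+1}$. For $n\ge4$ and $R\le(n-1)(n-2)$, our hypersurfaces are embedded and diffeomorphic to $\s^1\times\s^1\times\s^{n-2}$. For $n=3$, we obtain embedded tori when $R\le-1$, and immersed spheres when $R\le2$. We do not know whether $\s^4$ has \emph{embedded} examples with $R\in(-1,0)\cup(0,2]$.

As to the method, we follow Hsiang and Lawson~\cite{hsiang-lawson} and use a group of isometries to reduce the problem to an ordinary differential equation for a curve in $\s^2$. We then shoot for a solution that meets a mirror orthogonally. This scheme was used for minimal and constant mean curvature hypersurfaces of spheres by Hsiang~\cite{hsiang}, Carlotto--Schulz~\cite{carlotto-schulz}, Huang--Wei~\cite{huang-wei} and Lai--Wei~\cite{lai-wei}. The choice of two circle factors for the scalar curvature equation is Okayasu's.

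The new difficulty is that, in our range, the equation is not elliptic. Its leading coefficient vanishes on a surface of the phase space, where the curves develop cusps. The shooting could therefore converge to a singular point of the equation, rather than to a closed hypersurface. We exclude this by means of two monotone quantities, which show that a cusp is always stable under perturbation of the initial condition.

Section~\ref{sec-prelim} fixes the notation and computes the curvatures of invariant hypersurfaces. In Section~\ref{sec-curves}, we study the profile curves and reduce the construction to finding one curve that stops short of the mirror. Such curves are exhibited in Sections~\ref{sec-products} and~\ref{sec-spheres}, which yield the embedded products and the immersed spheres, respectively. In Section~\ref{sec-realization}, we determine the constant values of all higher order mean curvatures.

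\section{Preliminaries}\label{sec-prelim}

\subsection{Hypersurfaces of $\s^{n+1}$}
By \emph{closed} we mean compact, connected and without boundary. The principal curvatures of a hypersurface with unit normal $N$ are the eigenvalues of $dN$. Their $r$-th elementary symmetric function is the $r$-th \emph{mean curvature} $H_r$. By the Gauss equation, the scalar curvature is
\[
R=n(n-1)+2H_2 .
\]

\begin{example}\label{ex-clifford}
For $0<x<1$, the product $\s^1(\sqrt{1-x^2})\times\s^{n-1}(x)\subset\s^{n+1}$ has scalar curvature $(n-1)(n-2)/x^2$. For $n\ge3$, these numbers fill the interval $((n-1)(n-2),+\infty)$.
\end{example}

\subsection{Invariant hypersurfaces}
Let $n\ge3$, and set
\[
k:=n-3,\qquad K:=k+1 .
\]
The group $O(2)\times O(2)\times O(K)$ acts on $\R^{n+2}=\R^2\times\R^2\times\R^{K}$. Denote by $\Q$ the set of points $(a,b,z)\in\s^2$ such that $a,b>0$ and, if $k\ge1$, also $z>0$. A curve $\gamma=(a,b,z)$ in $\Q$, parametrized by arc length $s$, generates the hypersurface
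\[
(s,e_1,e_2,e_3)\mapsto(a(s)e_1,\,b(s)e_2,\,z(s)e_3),\qquad e_1,e_2\in\s^1,\ e_3\in\s^k .
\]
For $k=0$, we take $e_3=1$, and we omit all terms that have $k$ as a factor.

Set $\nu=(\nu_1,\nu_2,\nu_3):=\gamma'\times\gamma$, and define $\kappa$ by $\nu'=\kappa\gamma'$, so that $\gamma''=-\kappa\nu-\gamma$. The hypersurface has unit normal $(\nu_1e_1,\nu_2e_2,\nu_3e_3)$. Hence its principal curvatures are
\[
\kappa,\qquad \lambda_1:=\frac{\nu_1}{a},\qquad \lambda_2:=\frac{\nu_2}{b},\qquad \mu:=\frac{\nu_3}{z},
\]
with multiplicities $1,1,1,k$. When $k=0$, we still use the function $\mu$ where $z\neq0$.

From $\gamma'=\gamma\times\nu$ and $\nu'=\kappa\gamma'$, we get
\begin{gather}
a'=-bz(\lambda_2-\mu),\qquad b'=az(\lambda_1-\mu),\qquad z'=ab(\lambda_2-\lambda_1),\label{eq-tangent}\\
\lambda_1'=(\kappa-\lambda_1)\frac{a'}{a},\qquad \lambda_2'=(\kappa-\lambda_2)\frac{b'}{b},\qquad \mu'=(\kappa-\mu)\frac{z'}{z}.\label{eq-codazzi}
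\end{gather}
The orthogonality of the matrix $(\gamma,\gamma',\nu)$ and the formula for $\gamma''$ give
\begin{equation}\label{eq-gauss}
a'b'=-ab(1+\lambda_1\lambda_2),\qquad b''=-b(1+\kappa\lambda_2).
\end{equation}

\subsection{Angular coordinates}
Write $\gamma=(\cos\rho\cos\varphi,\cos\rho\sin\varphi,\sin\rho)$, and define the angle $\alpha$ by $\rho'=\cos\alpha$ and $\varphi'=\sin\alpha/\cos\rho$. Setting
\[
w:=\frac{\cos\alpha}{\cos\rho},\qquad t:=\sin\alpha\tan\rho,
\]
one finds
\begin{equation}\label{eq-angles}
\lambda_1=t-w\tan\varphi,\quad \lambda_2=t+w\cot\varphi,\quad \mu=-\sin\alpha\cot\rho,\quad \kappa=t-\alpha'.
\end{equation}
Thus the function $S:=\lambda_1+\lambda_2+k\mu$ is given by
\begin{equation}\label{eq-S}
S=p\cos\alpha-q\sin\alpha,\qquad p:=\frac{2\cot2\varphi}{\cos\rho},\quad q:=k\cot\rho-2\tan\rho .
\end{equation}

Define $\rho_*\in[0,\pi/2)$ by $\tan^2\rho_*=k/2$. The functions $p$ and $q$ vanish simultaneously only at the point $o\in\Q$ with $(\rho,\varphi)=(\rho_*,\pi/4)$. We denote by
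\[
\Delta:=\{\varphi=\pi/4,\ \rho\ge\rho_*\}
\]
the arc of the mirror $a=b$ that goes from $o$ to the north pole.

\section{Profile Curves of Constant Scalar Curvature}\label{sec-curves}

Throughout this section, we fix $R\le(n-1)(n-2)$ and set
\[
c:=\frac{n(n-1)-R}{2}\ \ge\ k+2 .
\]
The hypersurface generated by $\gamma$ has scalar curvature $R$ if and only if $H_2=-c$, that is,
\begin{equation}\label{eq-main}
\kappa S+G=0,\qquad G:=\lambda_1\lambda_2+k\mu(\lambda_1+\lambda_2)+\binom k2\mu^2+c .
\end{equation}
This is a regular analytic equation where $S\ne0$. There, the change of parameter $ds=S\,d\tau$ turns it into the system
\begin{equation}\label{eq-system}
\dot\rho=S\cos\alpha,\qquad \dot\varphi=\frac{S\sin\alpha}{\cos\rho},\qquad \dot\alpha=tS+G,
\end{equation}
which is analytic on the whole of $\Q\times\R$. Observe that the line $\{o\}\times\R$ is invariant under~\eqref{eq-system}, since $S$ vanishes on it.

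\subsection{Two families of solutions}
We start our curves orthogonally to the equator $z=0$ or, when $n=3$, to the meridian $a=0$.

\begin{proposition}\label{prop-start}
Equation~\eqref{eq-main} has the following families of solutions $\gamma=\gamma_\beta$, $\beta\in(0,\beta_*)$.
\begin{itemize}[parsep=1ex]
\item[\rm i)] The \emph{equatorial} curves. Here $\beta_*\in(0,\pi/4]$ is defined by
\[
2\cot2\beta_*=\sqrt{2k(c-1)/K},
\]
and $\gamma(0)=(\cos\beta,\sin\beta,0)$, $\gamma'(0)=(0,0,1)$. With $h:=2\cot2\beta$, one has
\[
S(0)=\sqrt{h^2-\frac{2k(c-1)}{K}},\qquad -\kappa(0)=-\mu(0)=m_0:=\frac{2(c-1)}{K(h+S(0))}.
\]
\item[\rm ii)] For $n=3$, the \emph{meridional} curves. Here $\cot\beta_*=\sqrt c$, and $\gamma(0)=(0,\sin\beta,-\cos\beta)$, $\gamma'(0)=(1,0,0)$. One has
\[
S(0)=\sqrt{\cot^2\beta-c},\qquad -\kappa(0)=-\lambda_1(0)=m_0:=\cot\beta-S(0).
\]
\end{itemize}
In both cases, $b''(0)>0$, and $\gamma$ is symmetric about the great circle on which it starts. It generates a hypersurface that is analytic along the initial orbit. Moreover, near $s=0$, the curve depends analytically on $\beta$, and $b/\beta$ extends analytically to $\beta=0$.
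\end{proposition}

\begin{proof}
(i) Define
\begin{equation}\label{eq-E}
E:=\mu S+G=\lambda_1\lambda_2+K\mu(\lambda_1+\lambda_2)+\binom K2\mu^2+c .
\end{equation}
Then~\eqref{eq-main} reads $(\mu-\kappa)S=E$, and $\partial E/\partial\mu=KS$. We take $\xi:=z^2$ as the independent variable, and write $\varphi=\beta y$ and $\mu=-\beta v$. Since $\sin\alpha=\beta v\tan\rho$, equalities~\eqref{eq-angles} show that $w$, $\lambda_1/\beta$ and $\beta\lambda_2$ are analytic functions of $(\xi,y,v,\beta)$ near $\xi=0$, $y=1$, even at $\beta=0$. So are $E$ and $\beta S$. By~\eqref{eq-codazzi}, our equation is equivalent to
\[
\frac{dy}{d\xi}=\Psi:=\frac{v}{2w(1-\xi)^2},\qquad 2\xi\frac{dv}{d\xi}=\Phi:=\frac{E}{\beta S}.
\]

The function $v_0:=m_0/\beta$ is analytic on $[0,\beta_*)$. At $(\xi,y,v)=(0,1,v_0)$, we have $\lambda_1=-\tan\beta$ and $\lambda_2=\cot\beta$. The choice of $m_0$ then gives $\beta S>0$, $\Phi=0$ and $\partial\Phi/\partial v=-K$ at this point. Thus we have a singular system of Briot--Bouquet type. Setting $\widetilde\Phi:=\Phi+K(v-v_0)$, we write it as
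\[
y(\xi)=1+\int_0^\xi\Psi,\qquad v(\xi)=v_0+\frac12\int_0^1u^{\frac K2-1}\,\widetilde\Phi\big(u\xi,y(u\xi),v(u\xi),\beta\big)\,du .
\]
Both $\widetilde\Phi$ and $\partial\widetilde\Phi/\partial v$ vanish at $(0,1,v_0,\beta)$. Hence, for $M$ large, the right-hand sides define a contraction in the norm $M\|y\|_\infty+\|v\|_\infty$, on a small ball of bounded holomorphic functions on a small disk. The fixed point is analytic in $(\xi,\beta)$. In particular, $\varphi$ is an analytic function of $z^2$, which gives the symmetry and the regularity asserted.

Finally, $E(0)=0$ means that $Km_0h=\binom K2m_0^2+c-1\ge K$. As $\lambda_2(0)=\cot\beta>h$, we get $m_0\lambda_2(0)>1$. So $b''(0)>0$, by~\eqref{eq-gauss}.

(ii) The rotation $(a,b,z)\mapsto(-z,b,a)$ takes the initial data to those in (i), and takes~\eqref{eq-main} to $\kappa(\lambda_2+\mu)+\lambda_2\mu+c=0$. The same proof applies, with $S=\lambda_2+\mu$, $E=\mu^2+2\mu\lambda_2+c$, and $2$ in place of $K$. This time $2m_0\lambda_2(0)=m_0^2+c>2$, so again $b''(0)>0$.
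\end{proof}

\begin{definition}
For a curve $\gamma_\beta$ of either family, let $(0,\ell)$ be the largest interval on which it extends as a solution of~\eqref{eq-main} satisfying
\[
\gamma\in\Q\setminus\Delta,\qquad S>0,\qquad z'>0 .
\]
On this interval, we take $\alpha\in(-\pi/2,\pi/2)$.
\end{definition}

Notice that $\ell>0$. For meridional curves, this follows from $z'(0)=0$ and $z''(0)=m_0\sin\beta+\cos\beta>0$.

\subsection{Monotonicity properties}

\begin{proposition}\label{prop-monotone}
The following hold on $(0,\ell)$:
\begin{itemize}[parsep=1ex]
\item[\rm i)] $b'>0$.
\item[\rm ii)] Wherever $z>0$, one has $a'<0$, $\mu<\lambda_1$, $\alpha>0$ and $a>b$.
\item[\rm iii)] $\ell<+\infty$, and $\gamma([s_0,\ell))$ is relatively compact in $\Q$ for all $s_0\in(0,\ell)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Since $b'(0)=0<b''(0)$, it suffices to show that $b''>0$ at any zero of $b'$ in $(0,\ell)$. At such a point, \eqref{eq-gauss} gives $\lambda_1\lambda_2=-1$ and, if $k\ge1$, \eqref{eq-tangent} gives $\mu=\lambda_1$. Also $\lambda_2>\lambda_1$, since $z'>0$, and so $\lambda_2>0$. From~\eqref{eq-main},
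\[
(\lambda_1-\kappa)S=\lambda_1S+G=c-(k+2)+\binom{k+2}{2}\lambda_1^2>0 .
\]
Therefore $b''=b\lambda_2(\lambda_1-\kappa)>0$.

(ii) Where $z>0$, we have $aa'=-bb'-zz'<0$, and $\lambda_1>\mu$ by~\eqref{eq-tangent}. Also $\varphi'\cos^2\rho=ab'-a'b>0$, so that $\alpha>0$. If $a=b$ at such a point, then $0<S=-q\sin\alpha$. Hence $q<0$, and the point lies in $\Delta$, which is excluded. So $a-b$ has constant sign where $z>0$. For equatorial curves, this sign is clearly positive.

Consider now a meridional curve. At a point where $z\le0$ and $a\le b$, we have $p\le0\le q$. Then $S>0$ forces $z<0$ and $\alpha<0$, whence $\varphi'<0$ and $a'>0$. Thus these points form an initial arc of $\gamma$, which is contained in $\{z<0\}$ and along which $a$ increases. After this arc, $a>b$.

(iii) On $[s_0,\ell)$, we have just seen that $a,b\ge\min\{a(s_0),b(s_0)\}$ and $z\ge z(s_0)$. The length is finite because $b$ and $z$ are monotone and $|a'|\le(b'+z')/a$.
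\end{proof}

The next result is the heart of the construction. It says that $S$ and $G$ cannot tend to zero together.

\begin{proposition}\label{prop-key}
Given $s_0\in(0,\ell)$, there exists $\epsilon>0$ such that, on $[s_0,\ell)$:
\begin{itemize}[parsep=1ex]
\item[\rm i)] An equatorial curve satisfies $G\ge\epsilon$ and $\mu\le-m_0$ where $\tan^2\rho\le K$, and satisfies $S\ge\epsilon$ where $\tan^2\rho\ge K$.
\item[\rm ii)] A meridional curve satisfies $G\ge\epsilon$ and $\kappa<\lambda_1$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $E$ be as in~\eqref{eq-E}. Set $e:=\mu-\kappa=E/S$ and $u_i:=\lambda_i-\mu$, $i=1,2$. By~\eqref{eq-tangent} and Proposition~\ref{prop-monotone}, $u_1$ and $u_2$ are positive. Since $\partial E/\partial\lambda_i=S-u_i$, it follows from~\eqref{eq-codazzi} that
\[
E'=-(S-u_1)(u_1+e)\frac{a'}{a}-(S-u_2)(u_2+e)\frac{b'}{b}-KE\frac{z'}{z}.
\]
Now $(S-u_i)(u_i+e)=E+u_i(H_1-\lambda_i)$, where $H_1=\kappa+S$. Using~\eqref{eq-tangent} once more, we obtain
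\begin{equation}\label{eq-monotone1}
(abz^KE)'=z^{K+1}u_1u_2B,\qquad B:=b^2(H_1-\lambda_1)-a^2(H_1-\lambda_2).
\end{equation}
With $m:=-\mu>0$, we have $t=m\tan^2\rho$, and~\eqref{eq-angles} gives
\[
B=\cos^2\rho\,\Big[w\sin2\varphi+\big((K-\tan^2\rho)\,m+e\big)\cos2\varphi\Big].
\]

Recall that $0<\varphi<\pi/4$. So $B>0$ near $s=0$, where $e(0)=0$, and $B>0$ at every point with $\tan^2\rho\le K$ and $E\ge0$. Hence $abz^KE$, which vanishes at $s=0$, is positive and increasing for as long as $\tan^2\rho\le K$. On this part of the curve, $\mu$ decreases, by~\eqref{eq-codazzi}. In addition, for $s\ge s_0$,
\[
G=E+mS\ge E\ge(abz^KE)(s_0)>0 .
\]

Where $\tan^2\rho\ge K$, we have $p>0$ and $q\le-1$, so that $S\ge\sin\alpha$. The inequality $b'>0$ reads $\tan\alpha>\sin\rho\tan\varphi$, and here the right-hand side is at least $(\tan\beta)/\sqrt2$. This bounds $S$ from below.

(ii) Now $k=0$. From $z'>0$ and $S>0$, we get $\lambda_2>|\lambda_1|$. Set
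\[
E_1:=(\lambda_1-\kappa)S=\lambda_1^2+2\lambda_1\lambda_2+c .
\]
By~\eqref{eq-codazzi},
\begin{equation}\label{eq-monotone2}
(a^2E_1)'=2a^2\lambda_1(\kappa-\lambda_2)\frac{b'}{b}.
\end{equation}
This is positive for small $s>0$, and $a^2E_1$ vanishes at $s=0$. So, decreasing $s_0$ if necessary, we may assume that $E_1(s_0)>0$.

At a point where $0<E_1<c$, we have $\kappa<\lambda_1<0<\lambda_2$, so that~\eqref{eq-monotone2} is positive. Consequently, on $[s_0,\ell)$,
\[
E_1\ge a^2E_1\ge\min\Big\{(a^2E_1)(s_0),\ c\inf_{[s_0,\ell)}a^2\Big\}>0 .
\]
In particular, $\kappa<\lambda_1$. Finally, $G=E_1-\lambda_1S\ge E_1$ if $\lambda_1\le0$, whereas $G=\lambda_1\lambda_2+c\ge c$ if $\lambda_1\ge0$.
\end{proof}

\subsection{The endpoint of a profile curve}

\begin{proposition}\label{prop-end}
As $s\to\ell$, the orbit of~\eqref{eq-system} defined by $\gamma_\beta$ reaches a point of $\Q\times\R$ in finite time $\tau$. At this point, exactly one of the following occurs:
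\begin{itemize}[parsep=1ex]
\item[\rm i)] $\gamma\in\Delta$, $S>0$ and $0<\alpha<\pi/2$. We then call $\gamma_\beta$ \emph{oblique}.
\item[\rm ii)] $\gamma\in\Delta$, $S>0$ and $\alpha=\pi/2$. We then call $\gamma_\beta$ \emph{orthogonal}.
\item[\rm iii)] $\gamma\notin\Delta$, and either $S=0$, or $S>0$, $\alpha=\pi/2$ and $z>0$. We then call $\gamma_\beta$ \emph{short}.
\end{itemize}
Moreover, in each family, the parameters of the oblique curves form an open set, and so do those of the short curves.
\end{proposition}

\begin{proof}
Fix $s_0\in(0,\ell)$. By Proposition~\ref{prop-monotone}, the orbit stays in a compact set for $s\ge s_0$. By Proposition~\ref{prop-key}, there is $\delta>0$ such that $\dot\alpha=tS+G\ge\delta$ wherever $S<\delta$. The time spent in $\{S\ge\delta\}$ is at most $\ell/\delta$, and $\dot\alpha$ is bounded. As $|\alpha|<\pi/2$, the time spent in $\{S<\delta\}$ is finite as well. So the endpoint exists. By the maximality of $\ell$, it satisfies $\gamma\in\Delta$, or $S=0$, or $\cos\alpha=0$. Since $\{o\}\times\R$ is invariant, we also have $\gamma\ne o$ there.

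Suppose that the endpoint lies over $\Delta$, so that $\rho>\rho_*$. From $b'>0$ we get $\sin\alpha\ge\cos\alpha\sin\rho$ in the limit. Hence $\alpha>0$ and $S=-q\sin\alpha>0$, and we are in case (i) or (ii). In case (i), the curve crosses $\Delta$ transversally at an interior point, with $S$ and $z'$ positive up to that point. By Proposition~\ref{prop-start} and continuous dependence, this persists for nearby parameters.

Suppose now that the endpoint does not lie over $\Delta$. If $S=0$ there, then $G>0$ by Proposition~\ref{prop-key}. Also, by~\eqref{eq-S}, $(\partial S/\partial\alpha)^2=p^2+q^2>0$. Thus
\[
\dot S=G\,\frac{\partial S}{\partial\alpha}\ne0,
\]
and $S$ changes sign.

If instead $S>0$, then $\cos\alpha=0$, and $t>0$. Indeed, for $k=0$ we have $S=2t$, and for $k\ge1$ we use Proposition~\ref{prop-monotone}-(ii). We claim that $\dot\alpha>0$. This is clear if $G>0$. Otherwise, Proposition~\ref{prop-key} gives $t^2\ge K$. As $\lambda_1=\lambda_2=t$ and $\mu=-1/t$, we then have
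\[
\dot\alpha=3t^2-3k+\binom k2t^{-2}+c>0 ,
\]
which proves the claim. Hence $\alpha=\pi/2$, $z>0$, and $\cos\alpha$ changes sign.

In either of these two situations, the orbit of~\eqref{eq-system} reaches a point with $S<0$ or $\cos\alpha<0$ without having met $\Delta$. The same is then true for all nearby parameters, whose curves are therefore short.
\end{proof}

When $\beta$ is small, $\gamma_\beta$ generates a thin tube about the great sphere $\{b=0\}\cong\s^{n-1}$. We show next that such a curve passes near the north pole without turning enough.

\begin{proposition}\label{prop-small}
In both families, $\gamma_\beta$ is oblique for all sufficiently small $\beta$.
\end{proposition}

\begin{proof}
Write
\[
\gamma=(\cos\psi\cos\theta,\ \sin\psi,\ \cos\psi\sin\theta),\qquad \psi=\beta Y(\theta).
\]
The curve starts at $\theta_0=0$ if it is equatorial, and at $\theta_0=-\pi/2$ if it is meridional. For $\theta_0<\theta<\pi/2$ and $Y>0$, the functions $\kappa/\beta$, $\lambda_1/\beta$, $\beta\lambda_2$ and, if $k\ge1$, $\mu/\beta$ are analytic in $(\theta,Y,Y_\theta,Y_{\theta\theta},\beta)$. At $\beta=0$, they equal
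\[
-Y_{\theta\theta}-Y,\qquad Y_\theta\tan\theta-Y,\qquad 1/Y,\qquad -Y_\theta\cot\theta-Y,
\]
respectively. Thus~\eqref{eq-main} is a regular equation for $Y$ with parameter $\beta$. At $\beta=0$, it reduces to
\begin{equation}\label{eq-linear}
(\cos\theta\sin^k\theta\;Y_\theta)_\theta=\Lambda\cos\theta\sin^k\theta\;Y,\qquad \Lambda:=c-k-2\ge0 .
\end{equation}

Let $Y_0$ be the solution of~\eqref{eq-linear} with $Y_0=1$ and $(Y_0)_\theta=0$ at $\theta_0$. It is positive and nondecreasing on $[\theta_0,\pi/2)$. We use Proposition~\ref{prop-start} near $\theta_0$, and continuous dependence afterwards. It follows that, on any interval $[\theta_0,\theta_1]$ with $\theta_1<\pi/2$, we have $Y\to Y_0$ in $C^1$ and $\beta S\to1/Y_0$ as $\beta\to0$.

The function $Q_0:=\cos\theta\,(Y_0)_\theta/Y_0\ge0$ satisfies, for $\theta>0$,
\[
(Q_0)_\theta\le\Lambda-\frac{Q_0^2}{\cos\theta}.
\]
Since $1/\cos\theta$ is not integrable at $\pi/2$, we conclude that $\liminf_{\theta\to\pi/2}Q_0=0$. So, given a small $\delta>0$, we can choose $\theta_1>0$ with $\cos\theta_1<\delta$ and $Q_0(\theta_1)<\delta$.

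Let $s_1$ be the arc length at $\theta=\theta_1$. For small $\beta$, the arc $\gamma([0,s_1])$ misses $\Delta$ and has $S>0$. It also has $z'>0$ wherever $z>0$, because there $z'\to\cos\theta$ uniformly. By Proposition~\ref{prop-end}, $s_1<\ell$. Setting $Q:=ab'/b$, we have $a(s_1)<\delta$ and $Q(s_1)<\delta$ for small $\beta$.

On $[s_1,\ell)$, the coordinates $a,b,z$ are monotone, and $b<a<\delta$. So $\ell-s_1\le4\delta$. For $\delta$ small, we also have $\tan\rho\ge2K$ there. By~\eqref{eq-angles} and Proposition~\ref{prop-monotone}-(ii),
\[
-\frac1{2K}\le\mu<0,\qquad \lambda_2\ge\cos\alpha+\sin\alpha\ge1,\qquad S\ge\lambda_2+K\mu\ge\frac{\lambda_2}{2}.
\]
Moreover, \eqref{eq-main} gives
\[
(\kappa+\lambda_1)S=\lambda_1^2-k\mu\lambda_2-\binom k2\mu^2-c\ge-(c+1).
\]
Therefore, by~\eqref{eq-gauss},
\[
Q'=-a\big(2+\lambda_2(\kappa+\lambda_1)\big)-\frac{Q^2}{a}\le2(c+1)a .
\]
It follows that $Q\le\delta+8(c+1)\delta^2$ on $[s_1,\ell)$, which is less than $1/2$ for small $\delta$.

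At the endpoint, $S\ge1/2$. If we had $z'=0$ there, then $aa'=-bb'$ and $b\le a$ would give $b'\ge1/\sqrt2$. Thus $Q\ge1/\sqrt2$, a contradiction. So $\gamma_\beta$ is neither short nor orthogonal.
\end{proof}

\begin{proposition}\label{prop-criterion}
If one of the two families contains a short curve, then it contains an orthogonal curve $\gamma_\beta$. The union of $\gamma_\beta([0,\ell])$ with its reflection in the mirror $a=b$ is an analytic solution of~\eqref{eq-main}.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop-end} and~\ref{prop-small}, the oblique and the short parameters form disjoint nonempty open subsets of $(0,\beta_*)$. They cannot cover this interval, so some $\gamma_\beta$ is orthogonal. At its endpoint, $S>0$, and hence~\eqref{eq-main} is regular. This equation is invariant under the exchange of $a$ and $b$, and $\gamma_\beta$ meets the mirror at a right angle. By uniqueness, the continuation of $\gamma_\beta$ is its mirror image.
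\end{proof}

\section{Embedded Products in $\s^{n+1}$}\label{sec-products}

In this section, we look for short equatorial curves. For $n\ge4$, they occur where the initial value of $S$ is close to zero.

\begin{proposition}\label{prop-short1}
Let $n\ge4$ and $c\ge k+2$. Then the equatorial curve $\gamma_\beta$ is short for all $\beta$ sufficiently close to $\beta_*$.
\end{proposition}

\begin{proof}
Suppose that $\gamma_\beta$ is not short. Then it reaches the parallel $\rho=\rho_*$ before $s=\ell$, with $\varphi<\pi/4$. Since $\tan^2\rho_*<K$, Proposition~\ref{prop-key}-(i) gives $\sin\alpha\ge m_0\tan\rho$ for $\rho\le\rho_*$. Hence
\begin{equation}\label{eq-notshort}
\frac\pi4-\beta>\int_0^{\rho_*}\frac{\tan\alpha}{\cos\rho}\,d\rho\ge m_0\Big(\frac1{\cos\rho_*}-1\Big).
\end{equation}

Set $x:=\cot2\beta_*$ and $x_0:=\tan\rho_*=\sqrt{k/2}$. As $c-1\ge K$, we have $x\ge x_0$. When $\beta\to\beta_*$, the left-hand side of~\eqref{eq-notshort} tends to $\frac12\arctan x$, and $m_0$ tends to $2x/k=x/x_0^2$. So the right-hand side tends to
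\[
\frac{x}{x_0}\tan\frac{\rho_*}{2}>\frac{x}{x_0}\,\frac{\arctan x_0}{2}\ge\frac12\arctan x,
\]
where we used the concavity of $\arctan$. Thus~\eqref{eq-notshort} fails for $\beta$ near $\beta_*$.
\end{proof}

For $n=3$, we have $\beta_*=\pi/4$, and the curves with $\beta$ near $\beta_*$ are small arcs around $o$.

\begin{proposition}\label{prop-short2}
Let $n=3$ and $c\ge7/2$. Then the equatorial curve $\gamma_\beta$ is short for all $\beta$ sufficiently close to $\pi/4$.
\end{proposition}

\begin{proof}
On the invariant line $\{o\}\times\R$, we have $\dot\alpha=D:=c-\cos^2\alpha>0$. So we can use $\alpha\in[0,\pi/2]$ as a parameter for the nearby orbits. For $\beta=\pi/4-\epsilon$, smooth dependence gives
\[
\pi/4-\varphi=\epsilon f(\alpha)+O(\epsilon^2),\qquad \rho=\epsilon g(\alpha)+O(\epsilon^2),
\]
where $f(0)=1$, $g(0)=0$ and, by~\eqref{eq-S} and~\eqref{eq-system},
\[
Df_\alpha=-\sigma\sin\alpha,\qquad Dg_\alpha=\sigma\cos\alpha,\qquad \sigma:=4f\cos\alpha+2g\sin\alpha .
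\]
It suffices to prove that $f>0$ on $[0,\pi/2]$, for then $\gamma_\beta$ does not reach $\Delta$ while $\alpha\le\pi/2$.

Assume that $f$ has a first zero $\alpha_0\le\pi/2$. The equation for $g$ shows that $g>0$ on $(0,\alpha_0]$. Hence $\eta:=f\cos\alpha+g\sin\alpha$ is positive on $[0,\alpha_0]$. We have
\[
\eta_\alpha=g\cos\alpha-f\sin\alpha,\qquad D(\eta_{\alpha\alpha}+\eta)=\sigma=2\eta+2f\cos\alpha .
\]
Substituting $f=\eta\cos\alpha-\eta_\alpha\sin\alpha$, we obtain $(D\eta_\alpha)_\alpha=(2-c+3\cos^2\alpha)\eta$. Thus $\omega:=D\eta_\alpha/\eta$ satisfies
\[
\omega_\alpha=2-c+3\cos^2\alpha-\frac{\omega^2}{D},\qquad \omega(0)=0,\qquad \omega(\alpha_0)=D(\alpha_0)\cot\alpha_0 .
\]
Clearly $\omega$ does not vanish identically. Since $D\ge5/2$, integration yields
\[
\frac52\cot\alpha_0<\Big(\frac72-c\Big)\alpha_0+\frac32\sin\alpha_0\cos\alpha_0\le\frac32\cot\alpha_0,
\]
which is impossible.
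\end{proof}

We can now state our first main result.

\begin{theorem}\label{th-products}
Assume one of the following:
\begin{itemize}[parsep=1ex]
\item[\rm i)] $n\ge4$ and $R\le(n-1)(n-2)$.
\item[\rm ii)] $n=3$ and $R\le-1$.
\end{itemize}
Then there exists a closed embedded analytic hypersurface of $\s^{n+1}$ with constant scalar curvature $R$. It is invariant under $O(2)\times O(2)\times O(n-2)$ and diffeomorphic to $\s^1\times\s^1\times\s^{n-2}$.
\end{theorem}

\begin{proof}
The hypotheses mean that $c\ge k+2$ in case (i), and that $c\ge7/2$ in case (ii). By Propositions~\ref{prop-criterion}--\ref{prop-short2}, some equatorial curve $\gamma_\beta$ is orthogonal. Let $\Gamma$ be the union of $\gamma_\beta([0,\ell])$ with its mirror image.

By Proposition~\ref{prop-monotone}, $\varphi$ increases strictly from $\beta$ to $\pi/2-\beta$ along $\Gamma$, and $z>0$ except at the two ends. So $\Gamma$ is an embedded arc in $\{a,b>0,\ z\ge0\}$ that meets the equator orthogonally at its ends. By Proposition~\ref{prop-start}, the union of the orbits of $O(2)\times O(2)\times O(n-2)$ over $\Gamma$ is a closed embedded analytic hypersurface. By~\eqref{eq-main} and continuity, its scalar curvature is $R$.

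The two circles never collapse along $\Gamma$, whereas the sphere $\s^{n-3}$ collapses precisely at the two ends. Therefore the hypersurface is diffeomorphic to $\s^1\times\s^1\times\s^{n-2}$.
\end{proof}

\begin{remark}\label{rem-isoparametric}
Consider an isoparametric hypersurface of $\s^{n+1}$ whose distinct principal curvatures $\kappa_i$ have multiplicities $n_i$. By Cartan's identity (see~\cite{cecil-ryan}), its scalar curvature is $\sum_i n_i(n_i-1)(1+\kappa_i^2)$. This is never negative, and it vanishes only if all multiplicities are one, which by M\"unzner's theorem requires $n\in\{1,2,3,4,6\}$. Theorem~\ref{th-products} gives closed embedded scalar-flat hypersurfaces for every $n\ge4$. It also gives closed embedded hypersurfaces of constant negative scalar curvature for every $n\ge3$.
\end{remark}

\section{Immersed Spheres in $\s^4$}\label{sec-spheres}

A $3$-torus carries no metric of positive scalar curvature, so the equatorial curves cannot cover the whole range $R\le2$ when $n=3$. The meridional curves do.

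\begin{proposition}\label{prop-short3}
Let $n=3$ and $c\ge2$. Then the meridional curve $\gamma_\beta$ is short for all $\beta$ sufficiently close to $\beta_*$.
\end{proposition}

\begin{proof}
If $\gamma_\beta$ is not short, it enters $\{z>0\}$, where $a'<0$. Since $a'(0)=1$, the function $a'$ has a first zero $s_1\in(0,\ell)$. By~\eqref{eq-codazzi} and Proposition~\ref{prop-key}-(ii), $\lambda_1$ decreases on $[0,s_1]$. So, at $s_1$, we have $\lambda_2>-\lambda_1\ge m_0$. On the other hand, \eqref{eq-gauss} gives $\lambda_1\lambda_2=-1$ there. Hence $m_0<1$. However, $m_0\to\sqrt c>1$ as $\beta\to\beta_*$.
\end{proof}

\begin{theorem}\label{th-spheres}
For every $R\le2$, there exists an analytic $O(2)\times O(2)$-invariant immersion of the $3$-sphere into $\s^4$ with constant scalar curvature $R$.
\end{theorem}

\begin{proof}
Here $c=(6-R)/2\ge2$. By Propositions~\ref{prop-criterion} and~\ref{prop-short3}, some meridional curve is orthogonal. Together with its mirror image, it forms an immersed arc that joins the meridian $a=0$ to the meridian $b=0$. The arc meets these meridians orthogonally, away from the poles, and its interior lies in $\Q$.

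By Proposition~\ref{prop-start}, this arc generates a closed immersed analytic hypersurface of scalar curvature $R$. Its domain is obtained from $[0,2\ell]\times\s^1\times\s^1$ by collapsing the first circle at one end and the second circle at the other. Hence it is a $3$-sphere.
\end{proof}

\begin{remark}
These spheres are not embedded. Indeed, a meridional curve that is not short crosses the mirror $a=b$ once in $\{z<0\}$, and there it meets its own reflection.
\end{remark}

\section{Realization Results}\label{sec-realization}

Combining the preceding constructions, we answer the question raised in the Introduction.

\begin{theorem}\label{th-range}
Let $n\ge3$ and $R\in\R$. Then there exists a closed immersed hypersurface of $\s^{n+1}$ with constant scalar curvature $R$. It can be chosen embedded if $n\ge4$, and also if $n=3$ and $R\in(-\infty,-1]\cup\{0\}\cup(2,+\infty)$.
\end{theorem}

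\begin{proof}
For $R>(n-1)(n-2)$, use Example~\ref{ex-clifford}. For $R\le(n-1)(n-2)$, use Theorems~\ref{th-products} and~\ref{th-spheres}. For $n=3$ and $R=0$, an embedded example is Cartan's isoparametric hypersurface with three simple principal curvatures (cf.~Remark~\ref{rem-isoparametric}).
\end{proof}

The scalar curvature is the only higher order mean curvature for which new examples are needed. We thus obtain the complete list of constant values.

\begin{theorem}\label{th-Hr}
Given integers $n\ge2$ and $r\in\{1,\dots,n\}$, let $\mathcal V_{n,r}$ be the set of values of $H_r$ on the closed two-sided hypersurfaces of $\s^{n+1}$ on which $H_r$ is constant. Then:
\begin{itemize}[parsep=1ex]
\item[\rm i)] $\mathcal V_{2,2}=\{-1\}\cup[0,+\infty)$.
\item[\rm ii)] $\mathcal V_{n,r}=\R$ in all other cases. If, in addition, $(n,r)\ne(3,2)$, every value is attained by an embedded hypersurface.
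\end{itemize}
\end{theorem}

\begin{proof}
Geodesic spheres, with both orientations, give all real values if $r$ is odd, and all nonnegative values if $r$ is even.

A closed surface of $\s^3$ with constant $H_2<0$ has no umbilical points, so its Euler characteristic is zero. By the Gauss--Bonnet theorem, $H_2=-1$, and this value is attained by the Clifford torus. This proves (i).

For $r=2$ and $n\ge3$, assertion (ii) is Theorem~\ref{th-range}. It remains to realize the negative values when $r\ge4$ is even. Set $l:=n-r+1$. For $x>0$, consider the product of spheres whose principal curvatures are $x$ and $-1/x$, with multiplicities $r-1$ and $l$. It has
\[
H_r=x^rP(-x^{-2}),\qquad P(y):=\sum_{i=1}^{\min\{l,r\}}\binom li\binom{r-1}{r-i}y^i .
\]
In particular, $H_r\to-\infty$ as $x\to+\infty$. If $l=1$, then $H_r=-x^{r-2}$, and we are done. If $l\ge2$, it suffices to show that $P$ has a negative root.

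By the Gauss--Lucas theorem, an elementary symmetric function does not vanish when all its arguments lie in the open upper half-plane. The polynomial $P(y)$ is such a function evaluated at $(1,\dots,1,y,\dots,y)$. So, by Hurwitz's theorem, all its roots are real. It has degree at least two, a simple root at $0$, and no positive roots. Hence it has a negative root.
\end{proof}

\end{document}
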